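\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}

\newcommand{\forceP}{\mathbb{P}}
\newcommand{\forceQ}{\mathbb{Q}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ZFP}{\mathsf{ZF}^-}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\res}{{\upharpoonright}}

\title{A Short Proof of the Consistency of $\Pi^1_3$-Reduction without $\Pi^1_3$-Uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Hoffelner's theorem that $L$ has a generic extension in which $\Pi^1_3$-reduction holds and $\Pi^1_3$-uniformization fails. The forcing is ccc and consists of Hechler-type factors only. The reducing sets are obtained from Zorn's lemma, and uniformization fails by homogeneity.
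\end{abstract}

\section{Introduction}

Reduction, which goes back to K. Kuratowski, asks that two sets be made disjoint without changing their union or raising their complexity.

\begin{definition}
The $\Pi^1_n$-reduction property states that for all $\Pi^1_n$-sets $A_0,A_1\subseteq 2^\omega$ there are disjoint $\Pi^1_n$-sets $D_0\subseteq A_0$ and $D_1\subseteq A_1$ with $D_0\cup D_1=A_0\cup A_1$.
\end{definition}

This is a definable choice between two alternatives, and so a special case of uniformization. A function $h$ \emph{uniformizes} $A\subseteq 2^\omega\times 2^\omega$ if its domain is $\{x : \exists y\,(x,y)\in A\}$ and its graph is contained in $A$.

\begin{definition}
The $\Pi^1_n$-uniformization property states that every $\Pi^1_n$-subset of $2^\omega\times2^\omega$ is uniformized by a function with a $\Pi^1_n$-graph.
\end{definition}

By Kond\^o's theorem both properties hold for $n=1$. For $n=3$ both fail in $L$, and both follow from projective determinacy (see \cite{Moschovakis}). S. Hoffelner \cite{HRed} showed that they can be separated in a generic extension of $L$; the last step of the published argument is repaired in \cite{HGraphs}. We give a new proof of his theorem, in a somewhat stronger form.

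\begin{theorem*}
In $L$ there is a ccc forcing of size $\aleph_1$ which forces the following.
\begin{enumerate}
\item The $\Pi^1_3$-reduction property holds, and so does its boldface version.
\item Some $\Pi^1_2$-subset of the plane has no uniformizing function which is definable from ordinals and a real. In particular the $\Pi^1_3$-uniformization property fails, and so does its boldface version.
\end{enumerate}
\end{theorem*}

The proof in \cite{HRed,HGraphs} has three parts. First a $\Sigma^1_3$-predicate ``$x$ is coded'' is built from independent Suslin trees, club shooting, Cohen subsets of $\omega_1$, David's trick and almost disjoint coding. Next a transfinite hierarchy of classes of coding iterations is thinned out to a fixed point, which guides a bookkeeping construction. Finally the hierarchy is modified so that total $\Pi^1_3$-functions get $\Sigma^1_3$-graphs, which refutes uniformization. The recent form of the method in \cite{HGlobal} starts from constructible Suslin trees, but still codes with trees and almost disjoint sets and still works with hierarchies of iterations.

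We replace all three parts. A real is coded if a certain family of functions is bounded, and one $\Delta$-system argument shows that nothing is coded by accident. The hierarchy and the bookkeeping give way to one application of Zorn's lemma. The failure of uniformization needs no further construction, and we do not use or prove the statement about total functions.

Two central ideas are taken from \cite{HRed}: the reducing sets should consist of reals which are \emph{not} coded, and forbidding more codes can only help a $\Pi^1_3$-statement to survive. The other ingredients have a history as well. Controlling definability by adding only selected witnesses from a definable family goes back to Jensen and Solovay \cite{JS} and Harrington \cite{Harrington}; see also \cite{KL}. Our factors are restricted versions of Hechler's forcing, and iteration along a well-founded partial order is also due to him \cite{Hechler}. The property in Lemma \ref{luzin}(2) is a known finite-dimensional strengthening of being a Luzin set (compare \cite{Todorcevic}). The use of homogeneity to prevent the definable uniformization of a $\Pi^1_2$-set is due to L\'evy \cite{Levy}.

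\section{Preliminaries}

Reals are elements of $2^\omega$, identified with subsets of $\omega$, and $\bar 0$ is the constant zero real. The ground model is $L$. All partial orders, names and forcing relations are formed there, and $q\le p$ means that $q$ is stronger. Every extension we consider is ccc, so $\omega_1$ is always $\omega_1^L$. Besides the basic theory of forcing and of $L$, we use two classical facts (see \cite[Chapter 25]{Jech}). The first is a consequence of Shoenfield's absoluteness theorem.

\begin{fact}\label{facts}
\begin{enumerate}
\item If $M\subseteq N$ are transitive models of $\ZFC$ with the same ordinals, then every $\Sigma^1_3$-statement with parameters in $M$ which holds in $M$ holds in $N$.
\item A set of reals which is $\Sigma_1$-definable without parameters over $L_{\omega_1}$, and hence over $H(\omega_1)$, is $\Sigma^1_2$.
\end{enumerate}
\end{fact}

\subsection{The coding family in the ground model}

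Let $\mathcal N$ be the space of all functions $c:2^{<\omega}\to\omega$, a recursive copy of the Baire space. A basic open subset of $\mathcal N^m$ is given by prescribing all $m$ functions on some $2^{<n}$. Cohen forcing is the forcing with finite partial functions from $2^{<\omega}$ to $\omega$.

\begin{lemma}\label{luzin}
In $L$ there is a sequence $(c_\alpha:\alpha<\omega_1)$ of elements of $\mathcal N$ with the following properties.
\begin{enumerate}
\item The set $C=\{c_\alpha:\alpha<\omega_1\}$ is $\Sigma^1_2$ in every ccc extension of $L$.
\item Let $m\ge1$ and let $T\in L$ be an uncountable set of injective $m$-tuples of countable ordinals with pairwise disjoint ranges. Then
\[ Y=\{(c_{\alpha_0},\dots,c_{\alpha_{m-1}}):(\alpha_0,\dots,\alpha_{m-1})\in T\} \]
is dense in some basic open subset of $\mathcal N^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in $L$. Given $(c_\beta:\beta<\alpha)$, let $\delta_\alpha$ be the least $\delta>\alpha$ such that $L_\delta$ is a model of $\ZFP$ containing this sequence. Then $\delta_\alpha$ is countable, and we let $c_\alpha$ be the $<_L$-least element of $\mathcal N$ which is Cohen generic over $L_{\delta_\alpha}$. This is a $\Sigma_1$-recursion over $L_{\omega_1}$ without parameters, so (1) follows from Fact \ref{facts}(2).

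If (2) fails, the conditions in the $m$-th power of Cohen forcing whose open sets miss $Y$ form a dense set. This dense set lies in $L_\gamma$ for some $\gamma<\omega_1$. Choose a tuple in $T$ whose least entry $\alpha$ is above $\gamma$. Taken in increasing order of their indices, each of the corresponding functions is Cohen generic over the extension of $L_{\delta_\alpha}$ by the earlier ones. By the product lemma they form a generic tuple over $L_{\delta_\alpha}\supseteq L_\gamma$. This element of $Y$ therefore lies in an open set which misses $Y$, a contradiction.
\end{proof}

We read the functions $c_\alpha$ along a branch $x$ of $2^{<\omega}$.

\begin{definition}
A function $f\in\omega^\omega$ \emph{codes} the real $x$ if
\[ \forall c\in C\ \exists k\ \forall n\ge k\quad c(x\res n)\le f(n). \]
A real $x\in M$ is \emph{coded in} the model $M$ if some $f\in M$ codes it.
\end{definition}

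The relation ``$f$ codes $x$'' is absolute between our models, as they all have the same $C$. By Lemma \ref{luzin}(1) it is $\Pi^1_2$, so ``$x$ is coded'' is $\Sigma^1_3$. The natural forcing for coding $x$ is the following.

\begin{definition}
Let $\forceQ=\omega^{<\omega}\times[\omega_1]^{<\omega}$. We call $s$ the \emph{stem} and $E$ the \emph{side set} of $(s,E)\in\forceQ$. For a real $x$, put $(s',E')\le_x(s,E)$ if $s'\supseteq s$, $E'\supseteq E$ and
\[ s'(n)\ge c_\alpha(x\res n)\quad\text{whenever }\alpha\in E\text{ and }|s|\le n<|s'|. \]
\end{definition}

Each $\le_x$ is a partial order on the same set $\forceQ\in L$. Enlarging the side set while keeping the stem gives an extension for every $x$.

\section{Main Proof}

\subsection{Informal outline}

We first add codes for all reals, including the new ones, with a highly symmetric forcing $\forceP$. In the extension, let $D$ be a set of reals which is invariant under the symmetries and does not contain $\bar 0$. Discard the coordinates which might code an element of $D$, and all coordinates which depend on those. In the submodel which remains, the reals without a code are exactly those in $D$. So the trace of $D$ on this submodel is $\Pi^1_3$ there.

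We want $D$ to list reducing sets for all pairs of $\Pi^1_3$-sets of the submodel. This looks circular, since the submodel depends on $D$, but the dependence is monotone. When $D$ grows the submodel shrinks, and no true $\Pi^1_3$-statement about the remaining reals becomes false. Hence there is a maximal $D$ which lists disjoint subsets of the sets to be reduced, and by maximality these subsets cover the union.

\subsection{The forcing $\forceP$ and its subforcings}

\subsubsection{Coding all reals}

For a set $a$, let $\forceP_a$ be the set of finite partial functions from $a$ to $\forceQ$. An \emph{$a$-name} is a countable set of pairs $(\check n,p)$ with $n\in\omega$ and $p\in\forceP_a$. Once $\forceP_a$ is ordered, it is a name for a real.

Our coordinates are triples $i=(a,\dot x,\ell)$. Here $a_i=a$ is the set of coordinates on which $i$ depends, $\dot x_i=\dot x$ names the real to be coded, and the \emph{label} $\ell\in\mathbb Z$ serves to create copies. A set $J$ of triples is \emph{closed} if $(a,\dot x,\ell)\in J$ implies that $a\subseteq J$ and that $(a,\dot x,\ell')\in J$ for all $\ell'\in\mathbb Z$. Unions of closed sets are closed.

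\begin{definition}
By recursion on $\gamma<\omega_1$, let $I_\gamma$ be the set of all $(a,\dot x,\ell)$ such that $a$ is a countable closed subset of $\bigcup_{\beta<\gamma}I_\beta$, $\dot x$ is an $a$-name and $\ell\in\mathbb Z$. Let $I=\bigcup_{\gamma<\omega_1}I_\gamma$ and $\forceP=\forceP_I$. For $p,q\in\forceP$, put $q\le p$ if $\dom(p)\subseteq\dom(q)$ and
\begin{equation}\label{order}
q\res a_i\Vdash_{\forceP_{a_i}} q(i)\le_{\dot x_i}p(i)\qquad\text{for all }i\in\dom(p).
\end{equation}
For $J\subseteq I$, the set $\forceP_J$ carries the induced order.
\end{definition}

From now on closed sets are subsets of $I$ which belong to $L$. The set $I$ is closed and has size $\aleph_1$ by $\CH$. It contains $(u,\dot x,0)$ for every countable closed $u$ and every $u$-name $\dot x$.

The order is defined by recursion on the least $\gamma$ with $\dom(q)\subseteq I_\gamma$. If $J$ is closed, then $q\le p$ implies $q\res J\le p\res J$. Applied to $J=a_i$, this gives transitivity by induction. We shall often use that \eqref{order} is automatic at $i$ if $q(i)$ has the same stem as $p(i)$ and at least the same side set.

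Let $G\subseteq\forceP$ be generic over $L$, and write $G_J=G\cap\forceP_J$ and $x_i=\dot x_i^G$.

\begin{lemma}\label{basic}
Let $J$ be closed.
\begin{enumerate}
\item If $p,q\in\forceP$, $q\le p\res J$ and $\dom(p)\cap\dom(q)\subseteq J$, then $p$ and $q$ are compatible.
\item $\forceP_J$ is a complete suborder of $\forceP$. If $p\in\forceP$ forces an absolute statement about $\forceP_J$-names, then $p\res J$ forces it in $\forceP_J$.
\item $\forceP_J$ is ccc, and every real in $L[G_J]$ has a $u$-name for some countable closed $u\subseteq J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $r=q\cup p\res(I\setminus J)$. Then $r\le q\le p\res J$, and $r$ agrees with $p$ on $\dom(p)\setminus J$. So $r\le p$ too.

(2) A common extension of two elements of $\forceP_J$ restricts to one in $\forceP_J$. By (1), every $q\in\forceP_J$ below $p\res J$ is compatible with $p$. Both assertions follow.

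(3) Among uncountably many conditions, the $\Delta$-system lemma yields two which have the same stems on their common domain. Taking unions of domains and of side sets gives a common extension. Thus every real in $L[G_J]$ has a countable nice name. It remains to note that each $i\in J$ lies in the countable closed set $a_i\cup\{(a_i,\dot x_i,\ell):\ell\in\mathbb Z\}\subseteq J$.
\end{proof}

\begin{lemma}\label{coding}
Let $J$ be closed. The reals coded in $L[G_J]$ are exactly the $x_i$ with $i\in J$.
\end{lemma}

\begin{proof}
Let $i\in J$. Any condition can be extended to have $i$ in its domain and a given $\alpha$ in its side set at $i$. If its value at $i$ is $(s,E)$, we may also append to $s$ any number which bounds $c_\beta(t)$ for all $\beta\in E$ and $t\in2^{|s|}$. By density and \eqref{order}, the union of the stems at $i$ of the conditions in $G_J$ is an element of $\omega^\omega$ which codes $x_i$.

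Suppose that some other real is coded in $L[G_J]$. By Lemma \ref{basic}(3), this real and its code lie in $L[G_u]$ for a countable closed $u\subseteq J$. So there are $\forceP_u$-names $\dot y,\dot f$ and a condition $p\in\forceP_u$ forcing that $\dot f$ codes $\dot y$ and that $\dot y\ne\dot x_i$ for all $i\in u$. We argue in $L$ with the forcing $\forceP_u$. For each $\alpha<\omega_1$ choose $p_\alpha\le p$ and $k_\alpha$ with
\begin{equation}\label{bound}
p_\alpha\Vdash\forall n\ge k_\alpha\ \ c_\alpha(\dot y\res n)\le\dot f(n).
\end{equation}
By enlarging side sets we may assume that all side sets of $p_\alpha$ equal one finite set $E_\alpha$ with $\alpha\in E_\alpha$. Since $u$ is countable, there is an uncountable $T\subseteq\omega_1$ such that
\begin{itemize}
\item the number $k_\alpha=k$, the domain $d$ of $p_\alpha$ and the stems $(s_i:i\in d)$ of $p_\alpha$ are the same for all $\alpha\in T$;
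\item the sets $E_\alpha$, $\alpha\in T$, have the same size and form a $\Delta$-system whose root $R$ is disjoint from $T$.
\end{itemize}
For $\alpha\in T$ list $E_\alpha\setminus R$ as $\alpha_0,\dots,\alpha_{m-1}$, with $\alpha_0=\alpha$, and let $\vec c_\alpha=(c_{\alpha_0},\dots,c_{\alpha_{m-1}})$. By Lemma \ref{luzin}(2) these tuples are dense in a basic open set $U$, given by values on some $2^{<k'}$. Fix $\alpha\in T$ with $\vec c_\alpha\in U$.

As $d$ is finite, there are $q\le p_\alpha$, $n\ge\max(k,k')$, $t\in2^n$ and $v\in\omega$ such that
\begin{equation}\label{split}
q\Vdash \dot y\res n=t\ \land\ \dot f(n)=v\ \land\ \forall i\in d\ (t\not\subseteq\dot x_i).
\end{equation}
Let $N>n$ exceed the lengths of all stems of $q$. If we change the value of $c_\alpha$ at $t$ to $v+1$, the tuple $\vec c_\alpha$ stays in $U$. So by density there is $\beta\in T$ such that $c_\beta(t)=v+1$, while $\vec c_\beta$ and $\vec c_\alpha$ agree on $2^{<N}\setminus\{t\}$. Let $r\le q$ be obtained from $q$ by adding $E_\beta$ to the side sets at all $i\in d$.

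We claim that $r\le p_\beta$. Fix $i\in d$ and let $s$ be the stem of $q(i)$. Since $q\le p_\alpha$, the condition $q\res a_i$ forces
\[ s(e)\ge c_\xi(\dot x_i\res e)\qquad\text{for all }\xi\in E_\alpha\text{ and }|s_i|\le e<|s|. \]
By \eqref{split} and Lemma \ref{basic}(2), it also forces that all these nodes $\dot x_i\res e$ lie in $2^{<N}\setminus\{t\}$. On this set every $c_\eta$ with $\eta\in E_\beta$ agrees with some $c_\xi$ with $\xi\in E_\alpha$. Hence $q\res a_i$, and with it $r\res a_i$, forces the same inequalities for $E_\beta$ in place of $E_\alpha$. This is \eqref{order} for $r$ and $p_\beta$ at $i$, and the claim follows.

By \eqref{bound} for $\beta$ and by \eqref{split}, $r$ forces $v+1=c_\beta(\dot y\res n)\le\dot f(n)=v$, a contradiction.
\end{proof}

\subsubsection{Symmetric names}

Let $u$ be countable and closed. We define $\pi=\pi_u$ on $I$ by shifting the labels outside $u$:
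\[
\pi(a,\dot x,\ell)=
\begin{cases}
(\pi[a],\pi\dot x,\ell)&\text{if }(a,\dot x,\ell)\in u,\\
(\pi[a],\pi\dot x,\ell+1)&\text{otherwise.}
\end{cases}
\]
In this recursion $\pi$ acts on conditions by $(\pi p)(\pi i)=p(i)$, and on names as usual.

By induction on $\gamma$, the map $\pi$ permutes $I_\gamma$, and both it and its inverse send closed sets to closed sets. Indeed, if this holds below $\gamma$, then $(a,\dot x)\mapsto(\pi[a],\pi\dot x)$ permutes the pairs which occur in $I_\gamma$, and since $u$ is closed, all labels attached to one pair are shifted by the same amount. The same induction shows that $\pi$ is the identity on $u$. It also shows that $q\le p$ if and only if $\pi q\le\pi p$, because $a_{\pi i}=\pi[a_i]$ and $\dot x_{\pi i}=\pi\dot x_i$.

Thus $\pi$ is an automorphism of $\forceP$ which fixes all $\forceP_u$-names. It permutes $I\setminus u$, so $\pi^k$ raises every label there by $k$.

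\begin{definition}
A closed set $J$ is \emph{symmetric} if $\pi_u[J]=J$ for all countable closed $u$. A $\forceP$-name $\dot X$ is \emph{symmetric} if $\Vdash\pi_u\dot X=\dot X$ for all such $u$.
\end{definition}

In other words, the value of a symmetric name never changes when $G$ is replaced by $\pi_u[G]$. If $J$ is symmetric, this replacement does not change the model $L[G_J]$ either, since $\pi_u\in L$. So a set which is defined from $L[G_J]$, from elements of $L$ and from sets with symmetric names has a symmetric name. In what follows $\Vdash$ refers to $\forceP$.

\begin{lemma}\label{homogeneity}
Let $\dot X$ be a symmetric name, $u$ a countable closed set, $\dot z$ a $\forceP_u$-name and $\psi$ a formula. If $p\Vdash\psi(\dot X,\dot z)$, then $p\res u\Vdash\psi(\dot X,\dot z)$.
\end{lemma}

\begin{proof}
Let $q\le p\res u$ in $\forceP$. For every $k$, the condition $p'=\pi_u^kp$ forces $\psi(\dot X,\dot z)$ and satisfies $p'\res u=p\res u$. For large $k$, a comparison of labels gives $\dom(p')\cap\dom(q)\subseteq u$. Then $p'$ and $q$ are compatible by Lemma \ref{basic}(1). So no $q\le p\res u$ forces $\neg\psi(\dot X,\dot z)$.
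\end{proof}

For a name $\dot D$ for a set of reals we write $D=\dot D^G$, and we define in $L$
\[ J(\dot D)=\{i\in I:\ \Vdash\dot x_j\notin\dot D\ \text{ for all }j\in a_i\cup\{i\}\}. \]

\begin{lemma}\label{omit}
Let $\dot D$ be a symmetric name for a set of reals with $\Vdash\bar0\notin\dot D$. Then $J=J(\dot D)$ is closed and symmetric, and a real $x\in L[G_J]$ is coded in $L[G_J]$ if and only if $x\notin D$.
\end{lemma}

\begin{proof}
Membership of $i$ in $J$ does not depend on the label of $i$, and $j\in a_i$ implies $a_j\cup\{j\}\subseteq a_i$. So $J$ is closed. For $\pi=\pi_u$, the statements $\Vdash\dot x_j\notin\dot D$ and $\Vdash\dot x_{\pi j}\notin\dot D$ are equivalent, and $a_{\pi i}=\pi[a_i]$. So $J$ is symmetric.

A real coded in $L[G_J]$ equals $x_i$ for some $i\in J$ by Lemma \ref{coding}, and is therefore not in $D$. Conversely let $x\in L[G_J]\setminus D$, and take a $u$-name $\dot x$ for it, where $u\subseteq J$ is countable and closed. Some $p\in G$ forces $\dot x\notin\dot D$, and by Lemma \ref{homogeneity} we may take $p\in G_u$. By the ccc there is a $u$-name $\dot y$ whose value is that of $\dot x$ if $p$ is in the generic filter, and $\bar0$ otherwise. Then $\Vdash\dot y\notin\dot D$. As $u\subseteq J$, the coordinate $i=(u,\dot y,0)$ belongs to $J$. So $x=x_i$ is coded in $L[G_J]$ by Lemma \ref{coding}.
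\end{proof}

\subsection{The universe with the $\Pi^1_3$-reduction property}

Let $(\varphi_m:m\in\omega)$ be a recursive list of the $\Pi^1_3$-formulas with one free real variable, in which each formula occurs at least twice. For closed $J$ let
\[ S^J_m=\{x\in2^\omega\cap L[G_J]:L[G_J]\models\neg\varphi_m(x)\}. \]
If $\Vdash\dot D\subseteq\dot D'$, then $J(\dot D')\subseteq J(\dot D)$, and hence Fact \ref{facts}(1) gives
\begin{equation}\label{monotone}
\Vdash S_m^{J(\dot D')}\subseteq S_m^{J(\dot D)}.
\end{equation}
Let $\langle m,k,x\rangle$ be the real which consists of the string $1^{m+1}01^k0$ followed by $x$. For a set of reals $D$, put $D_{m,k}=\{x:\langle m,k,x\rangle\in D\}$.

\begin{definition}
A symmetric name $\dot D$ is \emph{safe} if it is forced that all elements of $\dot D$ have the form $\langle m,k,x\rangle$ with $m\neq k$, and that for all $m\ne k$
\begin{enumerate}
\item[(i)] $\dot D_{m,k}\cap\dot D_{k,m}=\emptyset$,
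\item[(ii)] $\dot D_{m,k}\cap S_m^{J(\dot D)}=\emptyset$.
\end{enumerate}
\end{definition}

We identify names which are forced to be equal. The safe names then form a set in $L$, partially ordered by forced inclusion.

\begin{lemma}
There is a maximal safe name.
\end{lemma}

\begin{proof}
The empty name is safe. Given a chain of safe names $\dot D^\xi$, let $\dot D$ name their union, so $\dot D$ is symmetric. Clause (i) holds because any two elements of $D$ lie in one $D^\xi$. For (ii), each $D^\xi_{m,k}$ is disjoint from $S_m^{J(\dot D^\xi)}$, and this set contains $S_m^{J(\dot D)}$ by \eqref{monotone}. So $\dot D$ is safe, and Zorn's lemma applies in $L$.
\end{proof}

Fix a maximal safe name $\dot D$, and let
\[ J=J(\dot D),\qquad M=L[G_J]. \]
The forcing of the theorem is $\forceP_J$. As it is a complete suborder of $\forceP$ and $G$ is arbitrary, whatever we prove about $M$ is forced by $\forceP_J$. Let $A_m$ be the set defined by $\varphi_m$ in $M$, that is, $A_m=(2^\omega\cap M)\setminus S^J_m$.

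\begin{lemma}\label{reduction}
For $m\ne k$, the sets $D_{m,k}\cap M$ and $D_{k,m}\cap M$
\begin{enumerate}
\item[(a)] are disjoint and are contained in $A_m$ and $A_k$ respectively,
\item[(b)] have union $A_m\cup A_k$,
\item[(c)] belong to $M$ and are $\Pi^1_3$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from (i) and (ii).

For (b), let $\dot D'$ name the set
\[ D\cup\{\langle m,k,x\rangle : x\in 2^\omega\setminus(S^J_m\cup D_{k,m})\}. \]
This name is symmetric, since $\dot D$ and $J$ are. It satisfies (i) by construction, and (ii) by construction and \eqref{monotone}. So it is safe, and maximality gives $\Vdash\dot D'=\dot D$. Hence every $x\in A_m$ outside $D_{k,m}$ lies in $D_{m,k}$. Exchanging $m$ and $k$ shows that $A_k\subseteq D_{m,k}\cup D_{k,m}$ as well.

For (c), Lemma \ref{omit} says that for reals $x\in M$
\[ x\in D_{m,k}\iff M\models\text{``$\langle m,k,x\rangle$ is not coded''}. \]
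The right-hand side is a $\Pi^1_3$-formula without parameters. The same applies to $D_{k,m}$.
\end{proof}

Every pair of $\Pi^1_3$-sets of $M$ is of the form $A_m,A_k$ with $m\ne k$, so the $\Pi^1_3$-reduction property holds in $M$. Two boldface sets are the sections, at one real, of two lightface sets of pairs. We code pairs by reals, reduce the lightface sets and take sections again. This proves the first part of the theorem.

\subsection{A $\Pi^1_2$-set without a definable uniformization}

In $M$ consider the $\Pi^1_2$-set
\[ A=\{(x,f): f\text{ codes }x\}. \]
We regard it as a subset of $2^\omega\times2^\omega$ by identifying $f$ with its graph, using a recursive pairing function. The next lemma is the second part of the theorem and completes the proof.

\begin{lemma}
In $M$, no function which is definable from ordinals and a real uniformizes $A$.
\end{lemma}

\begin{proof}
Suppose that $h$ uniformizes $A$ and is definable in $M$ from ordinals $\vec\xi$ and a real $z$. Take a countable closed $u\subseteq J$ and a $u$-name $\dot z$ for $z$. Since $\omega_1$ is preserved, there is a real $x\in L$ with $x(0)=0$ which differs from the countably many $x_i$, $i\in u$. All elements of $D$ begin with $1$, so $x$ is coded in $M$ by Lemma \ref{omit}. Therefore $f=h(x)$ is defined and codes $x$.

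Let $\theta$ be a formula such that $f(n)=v$ if and only if $M\models\theta(z,n,v,x,\vec\xi)$. As $J$ is symmetric and $x,\vec\xi\in L$, the set
\[ X=\{(z',n,v)\in(2^\omega\cap M)\times\omega\times\omega: M\models\theta(z',n,v,x,\vec\xi)\} \]
has a symmetric name $\dot X$. By Lemma \ref{homogeneity},
\[ f(n)=v\iff\exists p\in G_u\ \ p\Vdash(\dot z,\check n,\check v)\in\dot X. \]
The forcing relation is computed in $L$, so $f\in L[G_u]$. Thus $x$ is coded in $L[G_u]$, although $x\ne x_i$ for all $i\in u$. This contradicts Lemma \ref{coding}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Harrington}
L. Harrington, \textit{Long projective wellorderings.} Annals of Mathematical Logic 12, pp. 1--24, 1977.

\bibitem{Hechler}
S. Hechler, \textit{On the existence of certain cofinal subsets of ${}^\omega\omega$.} Axiomatic Set Theory, Proceedings of Symposia in Pure Mathematics 13, Part II, pp. 155--173, AMS, 1974.

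\bibitem{HRed}
S. Hoffelner, \textit{Forcing the $\Pi^1_3$-reduction property and a failure of $\Pi^1_3$-uniformization.} Annals of Pure and Applied Logic 174, 103292, 2023. arXiv:2009.02209.

\bibitem{HGraphs}
S. Hoffelner, \textit{On graphs of total projective functions.} arXiv:2605.21184, 2026.

\bibitem{HGlobal}
S. Hoffelner, \textit{Global $\Sigma$-separation and fixed-level $\Pi$-uniformization in forcing extensions of $L$.} arXiv:2611.37334, 2026.

\bibitem{Jech}
T. Jech, \textit{Set Theory.} Third millennium edition, Springer, 2003.

\bibitem{JS}
R. Jensen and R. Solovay, \textit{Some applications of almost disjoint sets.} Studies in Logic and the Foundations of Mathematics 59, pp. 84--104, 1970.

\bibitem{KL}
V. Kanovei and V. Lyubetsky, \textit{On Harrington's model in which Separation holds but Reduction fails at the 3rd projective level, and on some related models of Sami.} arXiv:1810.12542, 2018.

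\bibitem{Levy}
A. L\'evy, \textit{Definability in axiomatic set theory I.} Logic, Methodology and Philosophy of Science (Proceedings of the 1964 Congress), pp. 127--151, North-Holland, 1965.

\bibitem{Moschovakis}
Y. Moschovakis, \textit{Descriptive Set Theory.} Second edition, Mathematical Surveys and Monographs 155, AMS, 2009.

\bibitem{Todorcevic}
S. Todor\v{c}evi\'c, \textit{Partition Problems in Topology.} Contemporary Mathematics 84, AMS, 1989.

\end{thebibliography}

\end{document}
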